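# Space Groups of Molecular Arrangements with Unit Cells of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the 230 space groups can be the exact symmetry of an arrangement of identical rigid molecules centered on a Bravais lattice. The answer covers all 14 lattices and every molecular point group, with no bound on the unit cell. It is given as one table of necessary and sufficient conditions. For example, C₆₀ molecules on a face-centered cubic lattice can form exactly 171 space groups, 28 of them cubic.

## I. Introduction

When the molecules of a plastic crystal stop rotating, their centers often stay on or near the original lattice while the unit cell grows. One then wants to know which space groups are compatible with both the lattice and the molecule.

Sachidanandam and Harris (SH) [1] gave an algebraic procedure for this problem when the unit cell is known. For rigid C₆₀ on a face-centered cubic (FCC) lattice, with four molecules in a simple cubic cell, they obtained $Pm\bar3$, $Pn\bar3$, $Pa\bar3$ and $Pn\bar3m$ (see also Ref. [2]). Similar analyses exist for a cell of eight molecules [3] and for the orthorhombic cell of C₆₀·C₈H₈ [4]. Each new cell requires a new calculation, and each candidate must be inspected for unintended symmetry.

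More general tools are now available. Ordered phases can be derived from the symmetry breakings of a reference lattice [5], molecules can be assigned to Wyckoff positions by computer [6], and decorations of a lattice can be enumerated for each cell size [7]. The International Tables (ITC) [8] list maximal subgroups, and unintended symmetry has been tabulated for orbits of points [9]. However, a search over cells cannot show that a group it has missed is impossible. To our knowledge no classification for unrestricted cells has been given.

We give that classification here for every Bravais lattice, molecule and space group. The constructions are explicit and produce exactly the symmetry required.

Several ideas are borrowed. Matching site symmetry to molecular symmetry is the basis of SH. Displacing a grid so that it misses symmetry elements is used in crystallographic Fourier transforms [10], and our simplest constructions are of that kind. We also use the standard enlargement of a space group inside itself [11], the Bain correspondence between the FCC and body-centered cubic (BCC) lattices [12], and the division of the cubic groups into two families by Conway *et al.* [13].

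The result is stated in Sec. II. Sections III and IV supply the general tools. Section V treats twelve of the lattices. Section VI treats the FCC and BCC lattices and gives examples, and Sec. VII is a summary.

## II. Space Groups on a Lattice

Let $X$ be a Bravais lattice with point group $H$. We call its points **sites**, and write $(g,\mathbf t)$ for the operation $\mathbf x\to g\mathbf x+\mathbf t$. With the origin at a site, the symmetry group of $X$ is

$$\Gamma=\{(g,\mathbf t):g\in H,\ \mathbf t\in X\}.$$

The molecule is rigid. Its point group $K$ may be any finite point group, crystallographic or not, or either group of a linear molecule. An **arrangement** centers a copy of the molecule, or of its mirror image, on every site. Only symmetry is at issue, so we take the molecules small enough not to overlap. The isometries that permute the molecules form a subgroup of $\Gamma$. A space group $G$ **occurs** if, for some arrangement, this subgroup is exactly of type $G$.

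We denote the point group of $G$ by $P$ and its translation lattice by $T$. A group **has** the point group $S$ if it contains a finite subgroup of geometric class $S$. Thus "$G$ has 4" refers to a pure fourfold rotation, and neither a screw nor $\bar4$ counts. Likewise, "axis" and "mirror" refer to pure rotations and reflections unless we say otherwise.

**Classification.** *The group $G$ occurs if and only if $H$ has $P$ and the conditions of Table I hold. It then occurs with infinitely many cell sizes.*

**Table I.** If $G$ has a point group in the second column, $K$ must have it too. In the third column, $S\to S'$ means that $K$ must have $S'$ whenever $G$ has the point group $S$, or is the space group $S$.

| Lattice | Inherited by $K$ | Further conditions |
|---|---|---|
| aP, mP, oP | none | none |
| mC | $m$ | none |
| oC | none | $mm2\to m$ |
| tP | none | $4mm\to m$ |
| hR | $m,3,3m$ | none |
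| cP | $3,3m$ | $4mm\to m$ |
| hP, if $P$ has neither 6 nor $\bar3$ | none | $mm2\to m$; $3m\to m$ |
| hP, otherwise | the symmetry of the line $(0,0,z)$ in $G$ (Sec. V B) | none |
| oI | $m$ | $222\to2$; $mmm\to mm2$ |
| oF | $m,mm2$ | $Ibca\to2$ |
| tI | $m,4,4mm$ | $mmm,P4bm,I4cm,P4/nbm\to mm2$; $Cmme,P4_222,P4_2/nbc,P4_2/nnm,P4_2/ncm\to2$ |
| cF or cI, $G$ trigonal | as for hR | none |
| cF or cI, other noncubic $G$ | as for tI | as for tI |
| cF, $G$ cubic | $m,3,3m,4,4mm$ | $mmm\to mm2$; $Ia\bar3,P4_232,I4_132,Pn\bar3m,Ia\bar3d\to2$; $Pn\bar3,Fd\bar3c\to2$ or $\bar1$ |
| cI, $G$ cubic | 3 and the five cubic point groups | $Pa\bar3,Ia\bar3,Ia\bar3d\to\bar3$ |

The proof uses the general positions, Wyckoff positions and maximal subgroups listed in ITC. We state these data where they are needed. Coordinates quoted from ITC are fractions of the conventional cell of $G$, whose edges are $a,b,c$.

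## III. The Algebraic Relations

A **placement** of $G$ is a subgroup of $\Gamma$ of type $G$. Moving a group bodily by $\mathbf q$ changes its translations according to the **origin shift** relation [1],

$$\mathbf t\to\mathbf t+\mathbf q-g\mathbf q. \tag{3.1}$$

Let $H_{\mathbf q}$ consist of those $g\in H$ for which $\mathbf q-g\mathbf q\in X$. A placement with $P\subset H_{\mathbf q}$ remains a placement when moved by $\mathbf q$.

Every space group has an origin for which all its operations satisfy

$$|P|\,\mathbf t\in T \tag{3.2}$$

(see Appendix A). **Enlarging** $G$ by a factor $n$ about this origin gives a group $G_n=\{(g,n\mathbf t)\}$ of the same type. By Eq. (3.2),

$$G_n\subset G\quad\text{if } n\equiv1 \pmod{|P|}. \tag{3.3}$$

A finite subgroup $F\subset G$ has order dividing $|P|$. It fixes the centroid of the orbit of the origin,

$$\mathbf x_F=\frac1{|F|}\sum_{(g,\mathbf t)\in F}\mathbf t. \tag{3.4}$$

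An affine map between groups of isometries preserves the classes of their finite subgroups, so we may use different units along inequivalent directions. We may also ignore the handedness of $G$, since inversion at a site exchanges the placements of two enantiomorphic groups.

## IV. Useful Properties

The operations of a placement that fix a given site form its **site group**. The placement is **admissible** if $K$ has every site group. The symmetry group of a periodic arrangement is clearly admissible.

Conversely, given an admissible placement, choose one site in each orbit and orient its molecule to be invariant under the site group. The operations of $G$ then determine the remaining molecules. This is the construction of SH, and it may give more symmetry than $G$. The following property removes that difficulty.

### A. Exact symmetry

**Property 1.** *Suppose an admissible placement $G$ has sites $\mathbf x,\mathbf y$ with trivial site groups and $2(\mathbf x-\mathbf y)\notin T$. Then some arrangement has symmetry group exactly $G$. Consequently, a space group occurs if and only if it has an admissible placement.*

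Call two orientations related if an element of $H$ takes one to the other. First orient the molecules on the orbits with nontrivial site groups. Then take the remaining, general, orbits one at a time. For each, choose an orientation that is unrelated to all earlier ones and is invariant under no element of $H$ except possibly $\pm1$.

Such a choice exists. The first demand excludes finitely many orientations. An element $g\ne\pm1$ can leave the molecule invariant only if the rotation axis of $\pm g$ lies along one of finitely many directions in the molecule, or is perpendicular to a linear molecule. The excluded orientations therefore have measure zero.

Let $G^*\supset G$ be the symmetry group of the result. It takes each molecule to one of related orientation, so it preserves each general orbit of $G$. The index of $G$ in $G^*$ thus equals the order of the site group of $G^*$ at $\mathbf x$, and also that at $\mathbf y$. These site groups contain at most the identity and the inversion.

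If the index were 2, the inversions through $\mathbf x$ and $\mathbf y$ would both lie in $G^*$ but not in $G$. Their product, the translation by $2(\mathbf x-\mathbf y)$, would then lie in $G$. Hence $G^*=G$.

Now take any admissible placement. Its subgroups $G_n$ of Eq. (3.3) are also admissible. Some small ball is disjoint from its images under all nonidentity operations of $G$, and for $G_n$ this ball is $n$ times larger. For large $n$ it contains three distinct sites $\mathbf x$, $\mathbf x+\mathbf w$, $\mathbf x+2\mathbf w$. Their site groups are trivial, and $2\mathbf w$ is not a translation of $G_n$. This proves Property 1 and supplies infinitely many cell sizes.

It follows that if $G$ occurs, so does every space group contained in it.

The chosen orientations can all be obtained by proper rotations, since $R$ and $-R$ conjugate $K$ in the same way. For a single enantiomer of a chiral molecule, the classification therefore holds with the added condition that $G$ contain only proper operations.

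### B. Elements that cannot be avoided

A symmetry element is **occupied** if it contains a site, and **empty** otherwise. If an axis is occupied, $K$ must have the whole subgroup that fixes it pointwise.

**Property 2.** *If $g$ permutes a primitive basis of $X$, every $(g,\mathbf t)\in\Gamma$ with a fixed point fixes a site.*

Indeed, $\mathbf x-g\mathbf x=\mathbf t$ has a real solution only if the components of $\mathbf t$ sum to zero over each cycle of the permutation. Their partial sums then give an integer solution.

We also recall that two mirrors meeting at 90°, 60° or 45° generate $mm2$, $3m$ or $4mm$, respectively.

### C. The void construction

**Property 3.** *Suppose that $P$, in a chosen orientation, lies in $H_{\mathbf q}$. Then $G$ has a placement with this orientation in which the linear parts of each site group fix a common vector of $X-\mathbf q$.*

By Appendix B we may give $G$ the chosen linear parts and make all its translations rational in a basis of $X$. Enlarge it until every $\mathbf t$ lies in $|P|X$. It is now a placement, and by Eq. (3.4) each finite subgroup fixes a site.

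Move this placement by $\mathbf q$. Each site group now fixes both a site and a point of $X+\mathbf q$, so its linear parts fix their difference. We refer to this construction as **using the void** $\mathbf q$.

## V. The Technique: Twelve Lattices

By Property 1 we need only decide when an admissible placement exists. For each lattice we first find what every placement demands of $K$. We then construct placements that demand no more.

### A. The lattices aP, mP, mC, oP, oC, tP, hR and cP

Each of these has a primitive basis on which $H$ acts by permutations and changes of sign. Call a mirror **diagonal** if it exchanges two basis vectors, up to sign. By Property 2, diagonal mirrors and threefold axes are always occupied.

The void $\mathbf q=(\frac12,\frac12,\frac12)$ has $H_{\mathbf q}=H$. A vector of $X-\mathbf q$ has no zero component. If the signs of the basis vectors are chosen to make its components positive, only plain permutations can fix it. This void therefore gives site groups $1$, $m$, $3$ or $3m$, with all their mirrors diagonal. It remains to decide when $G$ can be oriented without diagonal mirrors.

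- For aP, mP and oP there are no diagonal mirrors.
- For mC and hR every mirror is diagonal.
- For oC only mirrors parallel to the centered face are not diagonal. If $G$ has $mm2$, one of its mirrors must be diagonal. Otherwise its mirrors are all parallel, and we lay them parallel to that face.
- For tP and cP, the groups $4mm$ and $3m$ always contain a diagonal mirror.

In the last case, suppose $G$ has neither $4mm$ nor $3m$. If it is orthorhombic or lower, align it with the basis. If it is tetragonal, its mirrors parallel to the main direction belong to only one of the two families at 45°, and we make that family nondiagonal. If it is trigonal or cubic, it has no diagonal mirror, since such a mirror would meet its conjugate under a suitable threefold operation at 60°.

This proves the first six rows of Table I.

### B. The lattice hP

Take the sixfold direction as vertical. Every vertical mirror exchanges two vectors of a primitive basis and is occupied. Hence $mm2\to m$ and $3m\to m$ are necessary.

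If $G$ is orthorhombic or lower, $P$ lies in a subgroup $mmm$ of $H$, and the problem is that of oC.

For the classes $3$, $32$, $3m$, $\bar6$ and $\bar6m2$, use the void $(\frac13,\frac23,\frac12)$, for which $H_{\mathbf q}=\bar6m2$. The vectors of $X-\mathbf q$ are neither vertical nor horizontal, so a nontrivial site group is generated by one vertical mirror. If $G$ has such a mirror it has $3m$, and so $K$ has $m$.

There remain the 30 groups for which $P$ has 6 or $\bar3$. In each, the line $(0,0,z)$ of ITC is preserved by an operation that acts horizontally as a rotation $g$ through 60°. Since $1-g$ is also a rotation through 60°, it maps the horizontal lattice onto itself. The line is therefore occupied, and $K$ must have the group $S$ that fixes it pointwise.

| $S$ | ITC numbers |
|---|---|
| 1 | 169, 170, 178, 179 |
| 2 | 171, 172, 180, 181 |
| 3 | 147, 148, 163, 165, 167, 173, 176, 182 |
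| $3m$ | 162, 164, 166, 185, 186, 193, 194 |
| 6 | 168, 175, 177, 184, 192 |
| $6mm$ | 183, 191 |

Conversely, with the void $(0,0,\frac12)$ every site group fixes a vertical line pointwise. The Wyckoff positions of these 30 groups show that $S$ has every such subgroup.

### C. The lattice oI

Take as sites the integer points whose three coordinates have equal parity. The reflection $z\to-z$ permutes the basis $(1,1,1)$, $(1,1,-1)$, $(2,0,0)$. The other directions are similar, so all mirrors are occupied.

A twofold rotation has a zero component in $\mathbf t$, so all components of $\mathbf t$ are even. The two fixed coordinates of its axis are thus integers, and the axis is occupied exactly when they have equal parity. Among three integers, two have equal parity. One of the three axes through any point of symmetry 222 is therefore occupied. This gives $222\to2$ and $mmm\to mm2$.

For the converse use the void $(0,0,1)$. No vector of $X-\mathbf q$ lies along $x$ or $y$. The site groups are therefore $1$, $m$, or else $2$ or $mm2$ about $z$. This settles three cases.

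1. If $G$ has $mmm$, any orientation is admissible.
2. If $G$ has 222 but not $mmm$, its $mm2$ axes run in at most one direction. We keep that direction away from $z$.
3. If $G$ lacks twofold axes in one of the three directions, we put that direction along $z$.

The groups left have twofold axes in all three directions but do not have 222. They are $I2_12_12_1$, $Ibca$ and $Imma$. In ITC their translations are multiples of half the cell edges, so their axes and inversion centers lie at multiples of a quarter of the edges. The axes along $x$ have one height modulo $c/2$, and those along $y$ lie $c/4$ higher.

Take edges $(8,8,4)$ and move the group by $(0,1,h)$. Choose the integer $h$ so that the axes along $x$ have even heights, and those along $y$ odd heights. All components of every $\mathbf t$ are even, so this is a placement. On each axis or inversion center, a fixed $x$ coordinate is even and a fixed $y$ coordinate is odd. All these elements are thus empty, and the site groups are 1 or $m$.

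### D. The lattice oF

Take as sites the integer points with even coordinate sum. Mirrors lie at integer coordinates and are occupied. The two fixed coordinates of a twofold axis are either both integers or both half-odd. The axis is occupied in the first case and empty in the second. In particular, every $mm2$ axis is occupied.

In $Ibca$ the inversion center $(0,0,0)$ shares its three coordinates, in turn, with the axes $(0,\frac14,z)$, $(x,0,\frac14)$ and $(\frac14,y,0)$. If these were all empty, the center would have three half-odd coordinates. The translation of the inversion would then have odd sum, which is impossible. Hence $Ibca\to2$.

For the converse we use three voids.

- The octahedral void $(0,0,1)$ has $H_{\mathbf q}=H$ and gives site groups within $mm2$. It suffices if $G$ has $mm2$, has no twofold axis, or is $Ibca$.
- The tetrahedral void $(\frac12,\frac12,\frac12)$ has $H_{\mathbf q}=222$ and gives trivial site groups. It settles the classes 2 and 222.
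- The void $(\frac12,\frac12,0)$ has $H_{\mathbf q}=2/m$ and gives site groups 1 or $m$. It settles the class $2/m$.

There remain twelve groups of class $mm2$ and sixteen of class $mmm$. They are exactly the groups appearing in the following maximal subgroup relations of ITC:

$$\begin{aligned}
72&\supset45,46,49,50,55,56,57,60; & 50&\supset30,32;\\
49&\supset27,28,53,54,66,68; & 48&\supset34,70;\\
66&\supset37,40,48,52,58; & 70&\supset43;\\
64&\supset39,41.
\end{aligned}$$

It is therefore enough to place $Ibam$ (72) and $Cmce$ (64) with site groups 1 or $m$. We do so as follows. The last two rows are ITC coordinates, modulo half the cell edges.

| | $Ibam$ | $Cmce$ |
|---|---|---|
| Cell edges | $(2,4,2)$ | $(2,2,4)$ |
| Shift $\mathbf q$ | $(\frac12,\frac12,0)$ | $(0,\frac12,\frac12)$ |
| Centering vector | $(1,2,1)$ | $(1,1,0)$ |
| $\mathbf t$ for $2_x$, $2_y$, $\bar1$ | $(0,1,1),(1,0,1),(1,1,0)$ | $(0,1,1),(1,0,3),(0,1,1)$ |
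| Twofold axes | $(x,0,\frac14),(0,y,\frac14),(0,0,z)$ | $(x,0,0),(\frac14,y,\frac14)$ |
| Inversion centers | $(0,0,0),(\frac14,\frac14,\frac14)$ | $(0,0,0),(\frac14,\frac14,0)$ |

All generating translations have even sum. After scaling and shifting, every axis and inversion center has a half-odd fixed coordinate, and so is empty.

### E. The lattice tI

Use the sites of Sec. V D, with the fourfold direction along $z$. In the coordinates $(x+y,\,x-y,\,z)$ they become the sites of Sec. V C. Thus $H$ has two subgroups $mmm$: an **axial** one, which gives oF, and a **diagonal** one, which gives oI.

#### 1. Orthorhombic and lower groups

Here $P$ lies in one of these two subgroups, so $G$ occurs exactly when it occurs on oF or on oI.

If $G$ lacks 222, oI asks only that $m$ be inherited. If it has 222 but lacks $mm2$, oF asks only the same. Five groups have both. Of these, $Pmmm$, $Cmmm$, $Fmmm$ and $Immm$ have $mmm$ and need $mm2$ on either lattice. For $Cmme$ the weaker demand is that of oI, namely $m$ and 2.

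#### 2. Tetragonal groups: necessary conditions

The rules for $m$ and $mmm$ follow from the orthorhombic subgroups. A fourfold rotation has $t_3=0$, so $t_1+t_2$ is even. Its axis has the integer coordinates $\pm(t_1\pm t_2)/2$ and is occupied. Hence 4 and $4mm$ are inherited.

The group $P4bm$ has an $mm2$ axis $(\frac12,0,z)$, whose mirrors are at 45° to the cell edges. If the mirrors are axial, this axis is occupied. If they are diagonal, the edges are axial. The axis then shares an integer coordinate with the fourfold axis $(0,0,z)$ and is again occupied. Both $I4cm$ and $P4/nbm$ contain $P4bm$.

The group $P4_222$ has points of symmetry 222 in both orientations. One orientation is diagonal, so Sec. V C requires 2. Both $P4_2/nbc$ and $P4_2/nnm$ contain $P4_222$, while $P4_2/ncm$ contains $Cmme$.

#### 3. Tetragonal groups: construction

For the classes $\bar4$ and $\bar42m$, use the tetrahedral void. Its $H_{\mathbf q}$ is $\bar42m$, and the site groups are 1 or $m$.

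If $G$ has 4 or $mmm$, use the octahedral void. The site groups are among $1,m,2,mm2,4,4mm$, and in either case Table I ensures that $K$ has 2. The only groups with both 4 and $mm2$, but with neither $4mm$ nor $mmm$, are $P4bm$, $I4cm$ and $P4/nbm$. Table I therefore covers every site group.

The remaining 27 groups have a fourfold screw but have neither 4 nor $mmm$. We treat their vertical and horizontal coordinates separately.

*Vertical coordinate.* Take $c=2$ if the screw is $4_2$, and $c=4$ if it is $4_1$ or $4_3$. Lattice translations then have even vertical components, and fourfold screws have odd $t_3$.

An operation that preserves the upward direction has integer $t_3$. This is because it is either a power of the screw times a lattice translation, or a reflection or glide whose square is a lattice translation. With a suitable zero of height, the other operations also have integer $t_3$. Thus $\epsilon(g)=t_3\bmod2$ is a homomorphism from $P$ to $\mathbb Z/2$.

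*Horizontal coordinates.* Put the cell edges along either the axial or the diagonal directions. Enlarge horizontally until every $t_1,t_2$ is a multiple of $2|P|$, and move the group by $(\frac12,\frac12,0)$. By Eq. (3.1), $\chi(g)=t_1+t_2\bmod2$ is then 1 if $g$ acts on the plane as a quarter turn or an axial reflection, and 0 otherwise.

*Matching the two.* We have a placement precisely when $\epsilon=\chi$. Let $\sigma(g)=1$ if $g$ reverses $z$, and let $\delta(g)=1$ if it acts on the plane as a reflection, each being 0 otherwise. The common kernel of $\sigma$ and $\delta$ is generated by the fourfold rotation in $P$, on which $\epsilon=\chi=1$. Hence $\epsilon+\chi$ is a combination of $\sigma$ and $\delta$.

Raising the group by $\frac12$ adds $\sigma$ to $\epsilon$. Making the other choice of cell edges adds $\delta$ to $\chi$. We can therefore always achieve $\epsilon=\chi$.

*Site groups.* By Eq. (3.4), every finite subgroup preserves a vertical line with

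$$x\equiv y\equiv\tfrac12\pmod2. \tag{5.1}$$

Vertical axes and inversion centers lie on these lines and are empty. Horizontal axes meet these lines, so the axial ones are empty too. There is no horizontal $mm2$ axis, since its two mirrors and their conjugates under the screw would give $mmm$. Each site group is therefore 1, $m$, or a diagonal 2.

This settles the classes $4$, $4/m$ and $4mm$, as well as the four tetragonal groups for which Table I lists the condition 2. The ten groups left are numbers 91, 92, 94, 95, 96, 98, 135, 137, 141 and 142. We show that their diagonal axes can be made empty.

In all ten the cell edges can be taken diagonal. For class 422 we have $\sigma=\delta$, so either choice of edges is available. In the other four, the reflections or glides normal to the horizontal edges have even $t_3$, so $\epsilon=\chi$ makes the edges diagonal.

Groups 92, 94, 96, 135 and 137 have only screws along these edges, and we are done. In groups 91, 95, 98, 141 and 142, the axes parallel to a given horizontal edge have heights differing by multiples of $c/2=2$. By Eq. (5.1), an axis along $[110]$ has $x-y$ even. Its height is an integer, and it is empty exactly when that integer is odd.

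Raising the group by 1, if necessary, makes all these axes empty. Those along $[1\bar10]$ are their images under the screw and are empty as well.

## VI. The Technique: The FCC and BCC Lattices

A noncubic subgroup of $m\bar3m$ lies in $\bar3m$ if it is trigonal, and in $4/mmm$ otherwise. With respect to these two groups, both FCC and BCC are the lattices hR and tI, respectively. The noncubic space groups are therefore already settled. We now take $G$ cubic, so that its cell edges are parallel to those of the lattice.

### A. Cubic groups on FCC

We use the coordinates of Sec. V D.

#### 1. Necessary conditions

The inherited groups and $mmm\to mm2$ follow from the noncubic subgroups. The groups $Ia\bar3$ and $Ia\bar3d$ contain $Ibca$ in the axial orientation and so require 2. The groups $P4_232$, $I4_132$ and $Pn\bar3m$ have points of symmetry 222 with two diagonal axes, and also require 2.

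Suppose that $G$ is $Pn\bar3$ or $Fd\bar3c$ and that $K$ lacks 2. Put the origin at a site on a threefold axis, and write the points of this axis as $\lambda(1,1,1)$. Sites have even $\lambda$. Inversion centers and points on diagonal twofold axes have integer $\lambda$. A point of symmetry 23 must have a half-odd value $\lambda_0$, because its twofold axes are empty.

In $Pn\bar3$ there are points of symmetry $\bar3$ at $\lambda_0+s$ and $\lambda_0+3s$, with $s=a/4$. In $Fd\bar3c$ the same two points, with $s=a/8$, have the symmetries 32 and $\bar3$ in some order.

In both cases $s$ is half-odd, so these two integers differ in parity and one of the points is a site. Since $K$ lacks 2, it must have $\bar3$, and hence $\bar1$.

#### 2. Construction

For the classes 23 and $\bar43m$, use the tetrahedral void. Its $H_{\mathbf q}$ is $\bar43m$, and the site groups lie within $3m$.

For the other classes, try the octahedral void. The vectors of $X-\mathbf q$ have odd sum and so do not lie along face diagonals. The site groups are $1,m,3,3m$, or else $2,mm2,4,4mm$ about a cube edge. Only 2 and $mm2$ need attention.

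If $G$ has $mmm$, then $K$ has both. Among the other groups of these classes, only $Pn\bar3m$ and $Fd\bar3m$ have $mm2$. The molecule has 2 if $G$ has 4 or is one of the five groups that require it. The groups $Pa\bar3$, $P4_132$ and $P4_332$ have no twofold axes along cube edges. Three cases remain:

1. $Fd\bar3m$ and its subgroups $Fd\bar3$ and $F4_132$.
2. $Fd\bar3c$ and $Pn\bar3$, when $K$ has $\bar1$ and hence $\bar3$.
3. $Pn\bar3m$, when $K$ has $3m$ and 2 but lacks $mm2$. By the list of point groups, $K$ is then $D_{nd}$ with $n$ an odd multiple of 3, so it has $\bar3m$.

The groups $Pn\bar3m$, $Fd\bar3m$ and $Fd\bar3c$ are generated by their lattices, a $\bar3$ at the origin, and an operation with linear part $(x,y,z)\to(z,y,-x)$. The translations of this last operation are $(\frac12,\frac12,0)$, $(\frac34,\frac34,0)$ and $(\frac34,\frac14,0)$, respectively [1,8]. With cell edges 2, 4 and 4, they become $(1,1,0)$, $(3,3,0)$ and $(3,1,0)$. All three groups are thereby placed, with 4, 32 and 32 sites per conventional cell.

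The sites then form the position $4b$ of $Pn\bar3m$, with symmetry $\bar3m$, and the position $32c$ of $Fd\bar3c$, with symmetry $\bar3$. The first placement is that of SH, and it contains $Pn\bar3$ with site symmetry $\bar3$. This settles cases 2 and 3.

For case 1, move $Fd\bar3m$ by the octahedral void $(1,1,1)$. Its point $(\frac14,\frac14,\frac14)$ becomes a site. This point belongs to the position $32e$, of symmetry $3m$, which accounts for all the sites. The result is the familiar anion lattice of ideal spinel.

### B. Cubic groups on BCC

We use the coordinates of Sec. V C. Threefold axes are occupied. A point of symmetry 23 is an integer point on such an axis, so it differs from a site by an integer multiple of $(\pm1,\pm1,\pm1)$. It is therefore a site, and every cubic point group that $G$ has is inherited.

Conversely, suppose $G$ has 23. Its operations with linear part in 23 form $P23$, $I23$ or $F23$. In each of these the points of symmetry 23 form a BCC lattice, which $G$ preserves. Taking this lattice as $X$ gives a placement in which every site group is cubic.

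The nine groups without 23 are numbers 198, 199, 205, 206, 212, 213, 214, 220 and 230. All are subgroups of $Ia\bar3d$, whose position $16a$ is a BCC lattice with site symmetry $\bar3$. Hence $\bar3$ suffices for the three centrosymmetric groups, and 3 suffices for the others.

The three centrosymmetric groups contain $Pa\bar3$. Put one of its $\bar3$ points at $\lambda(1,1,1)$, with a site at the origin. After exchanging $x$ and $y$ if necessary, the group contains the screw $(-x+a/2,-y,z+a/2)$ relative to that point. By Eq. (3.1) its translation is

$$\mathbf t=(a/2+2\lambda,\ 2\lambda,\ a/2).$$

The first and third components must have equal parity. Hence $\lambda$ is an integer, the point is a site, and $\bar3$ is necessary. This completes the proof of the classification.

### C. C₆₀ and other molecules

The icosahedral group has $m,2,mm2,3$ and $3m$, but not 4. Table I therefore gives the following rule.

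*Rigid C₆₀ molecules on an FCC lattice can have any space group except the 27 hexagonal groups (168–194) and the 32 groups with a pure fourfold rotation.*

The latter are numbers 75, 79, 83, 85, 87, 89, 90, 97, 99, 100, 103, 104, 107, 108, 123–130, 139, 140, 207, 209, 211, 221, 222, 225, 226 and 229. Thus 171 groups occur, of which 28 are cubic.

The counts for several molecules are given below. On BCC, C₆₀ loses five further groups that have $\bar43m$ (215–217, 224, 227). Methane instead loses four that have $m\bar3$ (200, 202, 204, 223) and the three that require $\bar3$. Among the cubic groups on BCC, benzene and H₂ retain only the nine without 23.

| Molecule | Simple cubic | FCC | BCC |
|---|---|---|---|
| C₆₀ | 203 | 171 | 166 |
| CH₄ | 203 | 171 | 164 |
| C₆H₆ | 203 | 171 | 152 |
| H₂ | 203 | 203 | 176 |
| SF₆ | 203 | 203 | 203 |

In the cell studied by SH, rigid C₆₀ always gives a centrosymmetric crystal, because $2(\mathbf x-\mathbf y)$ is a translation for every pair of sites. Larger cells escape this restriction.

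For example, center $P23$ on the tetrahedral void with edge 4, so that its cell holds 32 molecules. The sites $(0,0,2)$ and $(1,1,2)$ have trivial site groups, and $(2,2,0)$ is not a translation. Property 1 then gives a crystal with symmetry exactly $P23$, with no distortion or displacement of any molecule.

## VII. Conclusions

Table I decides, for any molecule on any Bravais lattice, whether a given space group can be the exact symmetry of an ordered arrangement. A group that fails its conditions is excluded for every cell size. A group that satisfies them is obtained by the constructions above, and Property 1 removes the need to inspect the result for extra symmetry.

We have not determined the smallest cell for each group, or which arrangements are favored by a particular potential. Properties 1 and 3 suggest a similar treatment for centers that do not form a Bravais lattice, such as the hexagonal close packing.

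## Appendix A: Derivation of the Origin Relation

Choose a translation $\mathbf t_g$ for each $g\in P$. Composition gives $\mathbf t_{gh}\equiv g\mathbf t_h+\mathbf t_g$ modulo $T$. Summing over $h$, with $\mathbf s=\sum_h\mathbf t_h$, we find

$$\mathbf s\equiv g\mathbf s+|P|\,\mathbf t_g.$$

With the origin at $\mathbf s/|P|$, the translations become $\mathbf t_g+(g\mathbf s-\mathbf s)/|P|$. These satisfy Eq. (3.2).

## Appendix B: Rational Coordinates

Let $D(g)$ be the integer matrix of $g\in P$ in a basis of $T$. Let $D'(g)$ be its integer matrix, in the chosen orientation, in a basis of $X$. The equations

$$AD(g)=D'(g)A\qquad(g\in P)$$

are linear in $A$, have integer coefficients, and possess an invertible real solution. Their rational solutions are dense among the real ones, so some rational solution is invertible.

With the origin of Eq. (3.2), the translations of $G$ are rational in the basis of $T$. The map $A$ therefore carries $G$ to a group with the chosen linear parts and with translations rational in the basis of $X$.
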